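\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Breq}{\sim_{\mathrm{Br}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ind}{ind}

\title{Azumaya Algebras That Admit Only Hyperbolic Involutions}
\author{Claude}
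\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field, every Brauer class of order $2$ carries an anisotropic involution. Over a commutative ring, Saltman's Theorem provides an involution, but its proofs produce hyperbolic ones. First asked whether a non-hyperbolic involution always exists. We show that it does not: there is an explicit Azumaya algebra of degree $4$ and exponent $2$ over a smooth affine surface over $\Q$ such that every involution of the first kind in its Brauer class is hyperbolic. All hermitian Witt groups of this algebra vanish. We prove the same for involutions of the second kind, and give examples over principal ideal domains in every degree $2^r\geq 4$. On smooth projective complex varieties, the generic form of this phenomenon begins exactly in dimension $3$.
\end{abstract}

\maketitle

\section{Overview}
\label{section:overview}

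Let $C$ be a commutative ring and let $A$ be an Azumaya $C$-algebra with $A\Breq A^\op$. We ask how much of Albert's Theorem \cite[Th.~10.19]{Al} remains true for $A$.

When $C$ is a field, that theorem puts an involution of the first kind on the division algebra in $[A]$, and such an involution is anisotropic. For general $C$, Saltman \cite[Th.~3.1]{Sa} proved that some $B\in[A]$ has an involution of the first kind, and he proved a parallel statement for the second kind. Knus, Parimala and Srinivas \cite[\S4]{KPS} obtained $\deg B=2\deg A$, and First \cite[\S10]{Fi} derived their construction from the hyperbolic form on $P\oplus P^{[1]}$.

These proofs all yield a \emph{hyperbolic} involution $\tau$, meaning that $\varepsilon+\varepsilon^\tau=1$ for an idempotent $\varepsilon\in B$. Such an involution comes from a projective module and its dual, and carries no further information. First therefore asked \cite[Question~7]{Fi}:
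\begin{quote}
Must $[A]$ contain an algebra with a non-hyperbolic involution of the first kind?
\end{quote}

The closest earlier results concern degrees. Using the topology of classifying spaces, Auel, First and Williams \cite{AFW} found $A$ of degree $4$ such that every $B\in[A]$ with an involution of the first kind has degree divisible by $8$. First and Williams \cite{FW} showed that doubling the degree can also be necessary for the second kind. Neither result excludes non-hyperbolic involutions of larger degree. We exclude them in all degrees at once.

\begin{main}
Let $F$ be a field of characteristic not $2$. Let $D$ be a central division $F$-algebra such that $D\otimes D$ is Brauer equivalent to a quaternion division algebra $(a,b)_F$. Put
\[
C=F[x,y,z]/(ax^2+by^2-abz^2-1),\qquad A=D\otimes_FC .
\]
Then $A$ is an Azumaya $C$-algebra of exponent $2$ without zero divisors, and every involution of the first kind on every Azumaya algebra in $[A]$ is hyperbolic.
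\end{main}

Any division algebra of degree $4$ over a number field or a $p$-adic field can serve as $D$. For these Brauer classes, the hyperbolic construction is thus the only source of involutions. We also prove the following.
\begin{enumerate}
\item[(1)] All hermitian Witt groups of $A$ vanish, for both signs and all twists by line bundles (Corollary~\ref{CR:all-dualities}).
\item[(2)] The analogous theorem holds for involutions of the second kind, where $A$ can be a quaternion algebra (Theorem~\ref{TH:main}).
\item[(3)] Examples exist over principal ideal domains in every degree $2^r\geq4$, and in every degree $2^r\geq 2$ for the second kind (Theorem~\ref{TH:pid}).
\item[(4)] On some smooth projective complex threefold, there is a Brauer class of order $2$ whose involutions of the first kind are all generically hyperbolic. No such class exists on a smooth complex surface (Corollary~\ref{CR:threefold}).
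\item[(5)] First's question has a positive answer whenever $2\notin C^\times$ (Proposition~\ref{PR:two}).
\end{enumerate}
In the Main Theorem, any algebra in $[A]$ with an involution of the first kind has degree divisible by $2\deg A$. As a by-product, we recover the degree theorem of \cite{AFW} without topology, in the form conjectured there for all powers of $2$. We do not settle First's question in degrees $6,10,14,\dots$; see section~\ref{section:questions}.

\medskip

Here is the idea behind the examples. On the conic $Y$ of $(a,b)_F$, the class of $D$ has order $2$, and the bimodule in which its hermitian forms take values has odd degree. Since $Y$ has no line bundle of odd degree, no twist can change this parity. It is known that the Witt groups of a $\mathbb{P}^1$-bundle vanish for an odd twist; see Walter \cite{Wa}, and Calm\`es and Fasel \cite{CF} for an application. Our observation is that a Brauer class can force the odd twist on all of its involutions. The surface $\Spec C$ is an affine bundle over $Y$, as in Jouanolou's device. Most of our work goes into proving the vanishing there, and into passing from stably hyperbolic forms to hyperbolic ones.

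\medskip

Section~\ref{section:spaces} collects preliminaries. Section~\ref{section:vanishing} proves the vanishing of the Witt groups, and section~\ref{section:hyperbolic} deduces the Main Theorem. Section~\ref{section:pid} treats principal ideal domains. Section~\ref{section:positive} gives cases in which non-hyperbolic involutions exist, and section~\ref{section:questions} lists open questions.

\medskip

{\bf Notation and conventions:} Except in section~\ref{section:positive}, $2$ is invertible in all rings. We fix a commutative ring $R$ and treat two cases together:
\begin{itemize}
\item \emph{First kind:} $R'=R$ and $\sigma=\mathrm{id}$.
\item \emph{Second kind:} $R'/R$ is a quadratic Galois extension with nontrivial automorphism $\sigma$.
\end{itemize}
For a commutative $R$-algebra $S$, we put $S'=S\otimes_RR'$. An involution of an Azumaya $S'$-algebra has \emph{type $\sigma$} if it restricts to $1\otimes\sigma$ on $S'$. Subscripts denote extension of scalars. \emph{Regular} rings are noetherian of finite Krull dimension. References to \cite{Fi} follow the numbering of the arXiv version.

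\section{Hermitian Spaces}
\label{section:spaces}

Throughout this section, $S$ is a commutative $R$-algebra and $A$ is an Azumaya $S'$-algebra. We use the language of \cite[\S\S3--4]{Fi}.

A \emph{double $A$-module} is an abelian group $K$ with two commuting right $A$-actions $\odot_0$ and $\odot_1$. We write $K_i$ for the module $(K,\odot_i)$. An \emph{involution} of $K$ is an additive map $\theta$ with $\theta^2=1$ that interchanges the two actions. By \cite[Pr.~9.4]{Fi}, $K$ is a \emph{double progenerator of type $\sigma$} precisely when the rule $k(a\otimes a')=k\odot_0a\odot_1a'$ makes it an $(S',A\otimes_{S'}A^\sigma)$-progenerator. We call such a $K$, together with an involution $\theta$, a \emph{duality} for $A$. Dualities can be extended along homomorphisms $S\to S_1$, and tensored with invertible $S$-modules.

Fix a duality $(K,\theta)$, and put $M^{[1]}=\Hom_A(M,K_0)$. A \emph{hermitian space} is a f.g.\ projective right $A$-module $M$ with a biadditive map $b:M\times M\to K$ such that
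\[
b(xa,ya')=b(x,y)\odot_0a\odot_1a',\qquad b(x,y)=b(y,x)^\theta,
\]
and such that $y\mapsto b(-,y)$ is an isomorphism $M\to M^{[1]}$. The \emph{hyperbolic space} $\mathrm{H}(P)$ is $P\oplus P^{[1]}$ with the form
\[
b(x\oplus\phi,\,y\oplus\psi)=\psi x+(\phi y)^\theta .
\]
The Witt group $W(A,K,\theta)$ is the Grothendieck group of hermitian spaces modulo the hyperbolic ones. We omit $\theta$ when it is understood.

The following facts are standard; see \cite[Chs.~I--III]{Kn}.
\begin{enumerate}
\item[(F1)] If $U$ is a direct summand of $M$ with $U\subseteq U^\perp$, then $M\cong (U^\perp/U)\perp \mathrm{H}(U)$. Hence $M$ is hyperbolic if and only if it has a \emph{Lagrangian}, that is, a direct summand $U$ with $U=U^\perp$.
\item[(F2)] The Witt class of $M$ is zero if and only if $M\perp \mathrm{H}(E)\cong \mathrm{H}(P)$ for some $E$ and $P$.
\item[(F3)] If $S$ is a field, then $M$ is the sum of a hyperbolic space and an anisotropic space. The latter is determined by the Witt class of $M$.
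\item[(F4)] Let $B=\End_A(\mathrm{H}(A))$, with its adjoint involution. Hermitian Morita theory identifies our spaces with the usual hermitian spaces over $B$. This respects hyperbolic spaces and extension of scalars.
\item[(F5)] An $A$-module that is projective over $S$ is projective over $A$.
\end{enumerate}

\begin{lem}\label{LM:dualities}
Assume that $S$ is connected, and let $(K,\theta)$ be a duality for $A$.
\begin{enumerate}
\item[(i)] Every duality for $A$ is isomorphic to $(L\otimes_SK,\pm1\otimes\theta)$ for some invertible $S$-module $L$.
\item[(ii)] Every involution of type $\sigma$ on an algebra in $[A]$ is adjoint to a hermitian space with values in some duality for $A$. The involution is hyperbolic if and only if the space is.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(\tilde K,\tilde\theta)$ be another duality. By Morita theory, the $S'$-module $\tilde L=\Hom_{A\otimes A^\sigma}(K,\tilde K)$ is invertible, and evaluation gives $\tilde L\otimes_{S'}K\cong\tilde K$. The map $\phi\mapsto\tilde\theta\phi\theta$ is a $\sigma$-semilinear map of $\tilde L$ whose square is the identity. For the first kind it equals $\pm1$, since $S$ is connected. For the second kind, Galois descent gives $\tilde L=L\otimes_SS'$, where $L$ is the module of fixed elements.

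(ii) Every algebra in $[A]$ has the form $\End_A(M)$ for a progenerator $M$, so the first statement is \cite[Th.~3.3, Lm.~4.1]{Fi}. If $\varepsilon$ is an idempotent with $\varepsilon+\varepsilon^\tau=1$, then $\varepsilon M$ is a Lagrangian. Conversely, the projection of $\mathrm{H}(P)$ onto $P$ is such an idempotent.
\end{proof}

\begin{lem}\label{LM:dedekind}
Let $S$ be a Dedekind domain. A hermitian space $M$ whose Witt class vanishes over $\Frac S$ is hyperbolic.
\end{lem}

\begin{proof}
By (F3), $M_{\Frac S}$ has a Lagrangian $U$. The module $M/(M\cap U)$ is f.g.\ and torsion-free over $S$, hence projective over $A$ by (F5). So $M\cap U$ is a Lagrangian of $M$.
\end{proof}

The next theorem is due to Karoubi and Ranicki. It is proved in \cite{OP} for rings with involution, and (F4) transfers it to our setting.

\begin{thm}\label{TH:karoubi}
\begin{enumerate}
\item[(i)] The map $W(A,K)\to W(A[t],K[t])$ is an isomorphism. In particular, the specializations of a space over $A[t]$ at $t=0$ and $t=1$ have the same Witt class.
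\item[(ii)] If $S$ is regular, then $(\xi,\eta)\mapsto\xi+t\eta$ is an isomorphism
\[
W(A,K)\oplus W(A,K)\to W(A[t^{\pm1}],K[t^{\pm1}]).
\]
\end{enumerate}
\end{thm}

By (i) and Lemma~\ref{LM:dedekind}, Witt groups inject under a field extension $E\subseteq E(t)$.

\section{A Vanishing Theorem}
\label{section:vanishing}

\subsection{Residues}

We need a version of the injectivity in Theorem~\ref{TH:karoubi}(ii) in which $t$ is replaced by an invertible module. The proof adapts the classical residue construction; compare \cite{OP}.

\begin{lem}\label{LM:residue}
Let $S$ be regular, let $(K,\theta)$ be a duality for an Azumaya $S'$-algebra $A$, and let $I$ be an invertible $S$-module. Put $T=\bigoplus_{j\in\Z}I^{\otimes j}$. Let $M_0$ and $M_1$ be hermitian spaces with values in $K$ and $I\otimes K$, respectively. Using the multiplication $I\otimes T\cong T$, regard
\[
V=(M_0)_T\perp(M_1)_T
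\]
as a space with values in $K_T$. If the Witt class of $V$ is zero, then so is the Witt class of $M_0$.
\end{lem}

\begin{proof}
Put $T_+=\bigoplus_{j\geq0}I^{\otimes j}$ and $A_+=A\otimes_ST_+$. Let $J=\bigoplus_{j\geq1}I^{\otimes j}$, an invertible ideal of $T_+$.

\medskip
{\sc Step 1.} Let $(V,b)$ be any hermitian space over $A_T$. A \emph{lattice} in $V$ is a f.g.\ projective $A_+$-submodule $\Lambda$ with $\Lambda\otimes_{T_+}T=V$. In this case, $V/\Lambda=\Lambda\otimes_{T_+}(T/T_+)$ is projective over $A$.

Let $\beta:V\times V\to K$ be the degree-zero component of $b$. It is a $\theta$-symmetric form on the $A$-module $V$. For the rest of the proof, orthogonal complements refer to $\beta$.

Call a lattice $H$ \emph{self-dual} if $b$ makes it a hermitian space with values in $K\otimes J$. Reduction modulo $J$ then shows that $\beta$ pairs $J^iH/J^{i+1}H$ perfectly with $J^{-i-1}H/J^{-i}H$, for all $i\in\Z$. Consequently, $(J^iH)^\perp=J^{-i}H$. Moreover, for $m>0$, the module $J^{-m}H/J^mH$ is a hermitian space over $A$ with Lagrangian $H/J^mH$.

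For a f.g.\ projective $A_+$-module $P$, the space $\mathrm{H}(P_T)$ contains the self-dual lattice
\[
H_P=P\oplus\Hom_{A_+}(P,K_0\otimes J).
\]

\medskip
{\sc Step 2.} Let $\Pi$ be a f.g.\ projective $A_T$-module. It is the localization of a f.g.\ $A_+$-module. This module has a finite resolution by f.g.\ projectives, because $T_+$ is regular and (F5) holds. The resolution splits after tensoring with $T$. Hence $\Pi\oplus P'_T\cong P''_T$ for some f.g.\ projective $A_+$-modules $P'$ and $P''$.

Now let $V$ be the space in the lemma. By (F2) and the previous paragraph, there are f.g.\ projective $A_+$-modules $E$ and $P$ such that
\[
\tilde V:=V\perp \mathrm{H}(E_T)\cong \mathrm{H}(P_T).
\]
So $\tilde V$ contains the self-dual lattice $H=H_P$.

\medskip
{\sc Step 3.} Consider the lattice
\[
\Lambda=(M_0\otimes J)\oplus(M_1\otimes T_+)\oplus H_E
\]
in $\tilde V$. Its last two summands are self-dual, and $\beta$ pairs $M_0\otimes I^{\otimes j}$ perfectly with $M_0\otimes I^{\otimes -j}$. Therefore
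\[
\Lambda^\perp=(M_0\otimes T_+)\oplus(M_1\otimes T_+)\oplus H_E,
\]
and $\Lambda^\perp/\Lambda$ is the space $M_0$.

Choose $m>0$ with $J^mH\subseteq\Lambda$. Then $\Lambda\subseteq\Lambda^\perp\subseteq J^{-m}H$. The $A$-module $J^{-m}H/\Lambda$ is projective, being the kernel of the surjection $\tilde V/\Lambda\to\tilde V/J^{-m}H$ of projective $A$-modules. Thus $\Lambda/J^mH$ is a totally isotropic direct summand of the hyperbolic space $J^{-m}H/J^mH$. By (F1), the Witt class of $M_0$ is zero.
\end{proof}

\subsection{The Ring of Idempotents}
\label{subsection:setup}

From now until the end of section~\ref{section:pid}, $R$ is regular and $D$ is an Azumaya $R'$-algebra. Put
\[
D^{(2)}=D\otimes_RD\quad\text{(first kind)},\qquad D^{(2)}=\Cor_{R'/R}(D)\quad\text{(second kind)}.
\]
Saltman's Theorem says that $[D]$ carries an involution of type $\sigma$ if and only if $D^{(2)}$ is split. We assume instead that
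\[
D^{(2)}\Breq Q\quad\text{for an Azumaya $R$-algebra $Q$ of degree $2$.}
\]

Let $C$ be the $R$-algebra representing the functor
\[
S\mapsto\{e'\in Q_S : e'^2=e',\ \mathrm{Trd}(e')=1\}.
\]
These idempotents are the elements $(1+w)/2$ with $\mathrm{Trd}(w)=0$ and $w^2=1$. So if $Q=(a,b)_R$, then
\[
C=R[x,y,z]/(ax^2+by^2-abz^2-1).
\]
In general, $\Spec C$ is smooth over $R$, and its geometric fibers are irreducible affine quadric surfaces. In particular, $C$ is regular.

Let $e\in Q_C$ be the universal idempotent, and put
\[
f=1-e,\qquad I=fQ_Ce,\qquad T=\bigoplus_{j\in\Z}I^{\otimes j}.
\]
The $C$-module $I$ is invertible, with inverse $eQ_Cf$. The idempotent $e$ splits $Q_C$, so the algebra $D_C=D\otimes_RC$ satisfies Saltman's condition.

We now write down a duality for $D_C$. By a \emph{$Q$-duality} we mean a $(Q_{R'},D\otimes_{R'}D^\sigma)$-progenerator $N$, on which $R'$ acts centrally, together with a $Q$-linear involution $\theta$ of the underlying double $D$-module.

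A $Q$-duality exists, by the construction in \cite[Th.~10.2]{Fi}. Indeed, take a $(Q,D^{(2)})$-progenerator $N_0$ on which $R$ acts centrally. For the first kind, let $N=N_0$, and let $\theta$ be right multiplication by the Goldman element of $D\otimes D$. For the second kind, let $N=N_0\otimes_RR'$ and $\theta=1\otimes\sigma$. Here we use that $D^{(2)}\otimes_RR'=D\otimes_{R'}D^\sigma$, with $1\otimes\sigma$ corresponding to the switch map.

Let $e'\in Q_S$ be an idempotent of reduced trace $1$. It is a full idempotent and $e'Q_Se'=Se'$. Hence $(e'N_S,\theta)$ is a duality for $D_S$. For $g\in Q_S^\times$, left multiplication by $g$ is an isomorphism of dualities
\begin{equation}\label{EQ:transport}
e'N_S\longrightarrow (ge'g^{-1})N_S .
\end{equation}
Multiplication also gives an isomorphism of dualities
\begin{equation}\label{EQ:fN}
I\otimes_C eN_C\longrightarrow fN_C .
\end{equation}

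\begin{thm}\label{TH:vanishing}
For every $Q$-duality $(N,\theta)$, we have $W(D_C,eN_C,\theta)=0$.
\end{thm}

\begin{proof}
Let $M$ be a hermitian space with values in $eN_C$. An idempotent $e'\in Q_S$ of reduced trace $1$ corresponds to a homomorphism $C\to S$. Let $M(e')$ be the extension of $M$ along this homomorphism. It is a space over $D_S$ with values in $e'N_S$. We will connect $M=M(e)$ to $M(f)$ by a homotopy over $T$.

Locally on $\Spec C$, choose a generator $x$ of $I$. Let $y\in eQ_Cf$ be the element with $yx=e$ and $xy=f$, and let $s\in T$ be the copy of $x$ in degree one. The elements
\[
u=sy,\qquad v=s^{-1}x
\]
do not depend on $x$. So they glue to elements $u\in eQ_Tf$ and $v\in fQ_Te$ with
\[
u^2=v^2=0,\qquad uv=e,\qquad vu=f .
\]
Left multiplication by $u$ maps $fN_C$ onto the degree-one part $I\otimes eN_C$ of $eN_T$. This map is the inverse of \eqref{EQ:fN}.

Put
\[
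g(t)=(1+tu)(1-tv)(1+tu)\in Q_{T[t]}^\times .
\]
Then $g(0)=1$ and $g(1)=u-v$. It follows that $g(1)^{-1}=v-u$ and $g(1)\,e\,g(1)^{-1}=f$.

Take the space $M(g(t)\,e\,g(t)^{-1})$ over $T[t]$, and multiply its form on the left by $g(t)^{-1}$. By \eqref{EQ:transport}, the result is a hermitian space with values in $eN_{T[t]}$. At $t=0$ it specializes to $M_T$. At $t=1$ it specializes to $M(f)_T$ with its form multiplied by $v-u$, and $v-u$ acts on $fN_T$ as $-u$.

Use \eqref{EQ:fN} to regard $M(f)$ as a space $M_1$ over $D_C$ with values in $I\otimes eN_C$. The specialization at $t=1$ is then the negative of $(M_1)_T$, in the sense of Lemma~\ref{LM:residue}. By Theorem~\ref{TH:karoubi}(i), the Witt class of $M_T\perp(M_1)_T$ is zero. Lemma~\ref{LM:residue} now shows that the Witt class of $M$ is zero.
\end{proof}

Theorem~\ref{TH:vanishing} holds even when $Q$ is split, but $D_C$ then has other dualities. The next lemma is where we use that $Q$ is not split.

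\begin{lem}\label{LM:pic}
Assume that $R$ is a domain with fraction field $F$, and that $Q_F$ is a division algebra. Then $C$ is a domain, and $\Pic(C)$ is generated by $I$ and the image of $\Pic(R)$.
\end{lem}

\begin{proof}
Let $Y$ be the conic of $2$-dimensional right ideals of $Q_F$. The morphism $\Spec C_F\to Y$ given by $e\mapsto eQ$ is a torsor under a line bundle. Hence $\Pic(C_F)=\Pic(Y)$. As $Y$ has no rational point, $\Pic(Y)$ is generated by the tangent bundle, which has degree $2$. The tangent bundle pulls back to $I$. Indeed, if $e$ projects a plane onto a line $\ell$ along a line $\ell'$, then $fQe=\Hom(\ell,\ell')$ is canonically the tangent space at $\ell$.

The morphism $\Spec C\to\Spec R$ is flat with integral fibers. So $C$ is a domain, and each prime divisor of $\Spec C$ missing the generic fiber is pulled back from $\Spec R$. Since $C$ and $R$ are regular, the kernel of $\Pic(C)\to\Pic(C_F)$ comes from $\Pic(R)$.
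\end{proof}

\begin{cor}\label{CR:all-dualities}
Under the assumptions of Lemma~\ref{LM:pic}, we have $W(D_C,K,\theta)=0$ for every duality $(K,\theta)$ for $D_C$.
\end{cor}

\begin{proof}
Fix a $Q$-duality $N$. By Lemmas~\ref{LM:dualities} and~\ref{LM:pic}, $K\cong L\otimes_RI^{\otimes j}\otimes_CeN_C$ with $L\in\Pic(R)$, and the involutions agree up to sign. We absorb $L$ and the sign into $N$, which gives another $Q$-duality. Tensoring hermitian spaces with $I$ changes $j$ by $2$, so we may assume $j\in\{0,1\}$.

The case $j=0$ is Theorem~\ref{TH:vanishing}. If $j=1$, then $K\cong fN_C$ by \eqref{EQ:fN}. The $R$-automorphism of $C$ that interchanges $e$ and $f$ reduces this case to $j=0$.
\end{proof}

\section{Hyperbolic Involutions}
\label{section:hyperbolic}

A space with zero Witt class need not be hyperbolic. We show that it is hyperbolic when its rank is large compared with the dimension of the base. The proof is a general position argument, in the manner of Serre's splitting theorem. The \emph{reduced rank} of a projective module over an Azumaya $S'$-algebra $A$ is its rank over $S'$ divided by $\deg A$.

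\begin{prp}\label{PR:cancel}
Let $S$ be a finitely generated algebra of dimension $d$ over an infinite field $k$, with $S'$ connected. Let $M$ be a hermitian space over an Azumaya $S'$-algebra $A$. Assume that $M$ has zero Witt class and reduced rank $2\ell$. If $\ell>d$, then $M$ is hyperbolic. For the second kind, $\ell\geq d$ suffices.
\end{prp}

\begin{proof}
Put $\ell^*=\ell$ for the first kind and $\ell^*=\ell+1$ for the second, so that $\ell^*>d$. Write $V=M\perp \mathrm{H}(E)\cong \mathrm{H}(P)$. Let $r$ and $m=\ell+r$ be the reduced ranks of $E$ and $P$. We look for a Lagrangian of $V$ that meets $E$ trivially in every geometric fiber.

Let $\mathcal{F}$ be the $S$-module of all $(-\theta)$-symmetric forms $P\times P\to K$, regular or not. Since $2$ is invertible, $\mathcal F$ is f.g.\ projective and its formation commutes with extension of scalars. For $c\in\mathcal F$, the graph
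\[
\Lambda_c=\{p\oplus c(-,p):p\in P\}
\]
is a Lagrangian of $V$.

Fix a geometric point of $\Spec S$. There, Morita theory turns $c\mapsto\Lambda_c$ into an open embedding of the fiber of $\mathcal F$ in the variety of Lagrangians of the fiber of $V$. We bound the codimension of the \emph{bad} locus, where $\Lambda_c\cap E\neq0$.
\begin{itemize}
\item For the first kind, $V$ becomes an orthogonal or symplectic space of dimension $2m$. The Lagrangians containing a given isotropic line have codimension $m-1$ or $m$, respectively. The lines in $E$ form a variety of dimension $r-1$. So the bad locus has codimension at least $m-r=\ell$.
\item For the second kind, $V$ becomes a pair of dual spaces $V_1,V_2$ of dimension $2m$. The module $E$ becomes a pair of $r$-dimensional subspaces $E_i\subseteq V_i$. The graphs are pairs $(\Lambda_1,\Lambda_1^\perp)$ with $\dim\Lambda_1=m$. Each of the conditions $\Lambda_1\cap E_1\neq0$ and $\Lambda_1^\perp\cap E_2\neq0$ has codimension at least $m-r+1=\ell+1$.
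\end{itemize}

Choose a finite-dimensional $k$-subspace $\Sigma\subseteq\mathcal F$ that generates $\mathcal F$ over $S$. It maps linearly onto every fiber of $\mathcal F$ after extending scalars. So the bad locus in $\Spec S\times_k\Sigma$ has dimension at most $d+\dim\Sigma-\ell^*<\dim\Sigma$. Its projection to $\Sigma$ is not dense. Since $k$ is infinite, some $c\in\Sigma$ lies outside this projection. Put $\Lambda=\Lambda_c$.

The map $\Lambda\oplus E\to V$ is injective on all fibers, so it is a split injection by (F5). Thus $E\to V/\Lambda\cong\Lambda^{[1]}$ is a split injection, and dually $\Lambda\to E^{[1]}$ is surjective. Its kernel $\Lambda\cap E^\perp$ is a direct summand of $\Lambda$ of reduced rank $\ell$. The image of this kernel in $E^\perp/E\cong M$ is a totally isotropic direct summand of reduced rank $\ell$, hence a Lagrangian.
\end{proof}

\begin{thm}\label{TH:main}
Keep the notation of subsection~\ref{subsection:setup}. Assume that $R$ is a smooth algebra over an infinite field, that $R'$ is a domain, and that $Q$ is not split over $\Frac R$. Let $n$ be the index of $D$ over $\Frac R'$, and put $A=D_C$.
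\begin{enumerate}
\item[(i)] The class $[A]$ carries an involution of type $\sigma$, and $A$ has index $n$ over $\Frac C'$.
\item[(ii)] Assume $n>\dim R+2$ for the first kind, or $n\geq\dim R+2$ for the second kind. Then every involution of type $\sigma$ on every $B\in[A]$ is hyperbolic, and $2n$ divides $\deg B$ whenever $B$ has such an involution.
\end{enumerate}
If $R$ is a field, then the assumption on $n$ in (ii) holds automatically.
\end{thm}

\begin{proof}
(i) The hyperbolic space $\mathrm{H}(A)$ with values in $eN_C$ gives an involution of type $\sigma$. The ring $C'$ is a domain, being flat over $R'$ with integral fibers. Put $F'=\Frac R'$. With $Y$ as in the proof of Lemma~\ref{LM:pic}, $\Frac C'$ is purely transcendental over $F'(Y)$.

By the index reduction formula of Schofield and Van den Bergh \cite{SV}, the index of $D$ over $F'(Y)$ is
\[
\min\{\ind D_{F'},\ \ind (D\otimes_R Q)_{F'}\}.
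\]
Since $Q\Breq Q^\op$ and $Q_{R'}\Breq D\otimes D^\sigma$, we have $D\otimes_R Q\Breq(D^\sigma)^\op$. So both indices equal $n$.

(ii) By Lemma~\ref{LM:dualities}(ii), the involution is adjoint to a nonzero hermitian space $M$. By Corollary~\ref{CR:all-dualities}, $M\perp \mathrm{H}(E)\cong \mathrm{H}(P)$ for some $E$ and $P$. By (i), the reduced ranks of $E$ and $P$ are divisible by $n$. So $\deg B$, which is the reduced rank of $M$, equals $2\ell$ for a positive multiple $\ell$ of $n$. As $\dim C=\dim R+2$, Proposition~\ref{PR:cancel} shows that $M$ is hyperbolic.

Finally, let $R$ be a field. Since $Q$ is not split, neither is $D$, so $n\geq2$. For the first kind, $D$ has exponent $4$, so $n\geq 4$.
\end{proof}

The Main Theorem is the case $R=R'=F$. Here $F$ is infinite because it carries a quaternion division algebra. The algebra $A$ has no zero divisors because, by (i), it embeds in a division algebra.

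\begin{example}\label{EX:Q}
Let $\rho$ generate the Galois group of $\Q(\zeta_5)/\Q$, and let $D$ be the cyclic algebra $(\Q(\zeta_5)/\Q,\rho,2)$. The prime $2$ is inert in $\Q(\zeta_5)$, so $D$ has degree and exponent $4$. Moreover, $D\otimes D\Breq(5,2)_\Q$. Thus, over
\[
C=\Q[x,y,z]/(5x^2+2y^2-10z^2-1),
\]
the class of $D_C$ has order $2$, and all of its involutions of the first kind are hyperbolic.

The same ring works for the second kind. Take $R'=\Q(i)$ and $D=(2+i,2)_{\Q(i)}$, whose corestriction is Brauer equivalent to $(5,2)_\Q$. Then every involution of type $\sigma$ in the class of the quaternion algebra $D_C$ is hyperbolic.
\end{example}

\begin{example}\label{EX:degrees}
All powers of $2$ allowed by Theorem~\ref{TH:main} occur as $n$, over fields containing any given field $k$ of characteristic not $2$. Let $t,s_1,s_2,\dots$ be indeterminates.

For the first kind, choose a cyclic quartic extension $L/F_0$ with $k\subseteq F_0$, and let $F_0(\sqrt a)$ be its quadratic subextension. Over $F=F_0(t,s_1,\dots,s_{2j})$, take
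\[
D=(LF/F,\rho,t)\otimes(s_1,s_2)\otimes\dots\otimes(s_{2j-1},s_{2j}),\qquad Q=(a,t).
\]
For the second kind, let $\sigma$ interchange two further indeterminates $u_1,u_2$. Over $F'=k(u_1,u_2,t,s_1,\dots,s_{2j})$, take
\[
D=(u_1,t)\otimes(s_1,s_2)\otimes\dots\otimes(s_{2j-1},s_{2j}),\qquad Q=(u_1u_2,t).
\]
The usual valuation argument shows that these $D$ and $Q$ are division algebras. The degrees of $D$ are $2^{j+2}$ and $2^{j+1}$, respectively.
\end{example}

\begin{example}\label{EX:complex}
Let $R=\C[t_1^{\pm1},\dots,t_4^{\pm1}]$, and let $D$ be the product of symbol algebras $(t_1,t_2)_4\otimes(t_3,t_4)_2$. Then $Q=(t_1,t_2)_2$ and $n=8>\dim R+2$. This gives a negative answer to First's question on a smooth affine complex variety of dimension $6$.
\end{example}

\begin{cor}\label{CR:threefold}
There are a smooth projective complex threefold $Z$ and an Azumaya algebra $\mathcal A$ on $Z$, of degree $4$ and exponent $2$, with the following property. Every involution of the first kind on an Azumaya algebra in $[\mathcal A]$ is hyperbolic over $\C(Z)$. No Brauer class of order $2$ on a smooth complex surface has this property.
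\end{cor}

\begin{proof}
On a smooth complex surface, a Brauer class of order $m$ has index $m$ over the function field, by de Jong \cite{dJ}. A maximal order in the corresponding division algebra is Azumaya, by Auslander and Goldman \cite[Pr.~7.4]{AG}. For $m=2$, this order is a quaternion algebra. Its standard involution is not hyperbolic over the function field, which proves the last statement.

Let $X$ be a complex abelian surface. Then $\Br(X)\cong(\Q/\Z)^{j}$ with $j\geq2$, so there is a class $\alpha$ of order $4$. Represent $\alpha$ and $2\alpha$ by Azumaya algebras $\mathcal D$ and $\mathcal Q$ of degrees $4$ and $2$. Let $Z$ be the Severi--Brauer scheme of $\mathcal Q$, and put $\mathcal A=\mathcal D_Z$.

Apply the Main Theorem to the generic fiber of $\mathcal D$ over $F=\C(X)$. There is a dominant morphism $\Spec C\to Z$, and $\Frac C=\C(Z)(t)$. So $\mathcal A$ has exponent $2$, and every involution of the first kind in $[\mathcal A]$ becomes hyperbolic over $\C(Z)(t)$. By the remark after Theorem~\ref{TH:karoubi} and (F3), it is already hyperbolic over $\C(Z)$.
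\end{proof}

\section{Principal Ideal Domains}
\label{section:pid}

We now show that the obstruction is visible in codimension one, and use this to lower the Krull dimension to $1$. In this section, $R=F$ and $R'$ are fields, and $D$ and $Q$ are division algebras.

Let $S$ be a regular domain containing $F$, and let $K$ be a duality for $D_S$. We abbreviate $W(D_S,K)$ to $W(S,K)$. Let $W_\nr(S,K)$ be the group of classes in $W(\Frac S,K)$ that come from $W(S_\p,K)$ for every prime $\p$ of height one. The following purity statement is well known.

\begin{lem}\label{LM:purity}
If $\dim S\leq2$, then $W(S,K)\to W_\nr(S,K)$ is surjective.
\end{lem}

\begin{proof}
Represent $\xi\in W_\nr(S,K)$ by an anisotropic space $V$. Let $\p$ have height one, and let $M$ be a space over $S_\p$ that maps to $\xi$. By (F3), $M_{\Frac S}$ has a totally isotropic submodule $U$ with $U^\perp/U\cong V$. The module $M\cap U$ is a direct summand of $M$ by (F5). So (F1) gives a space $V_\p$ over $S_\p$ with generic fiber $V$.

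Fix a f.g.\ $D_S$-submodule spanning $V$. For all but finitely many $\p$, its localization is a hermitian space, and we take this localization as $V_\p$. Then $\bigcap_\p V_\p$ is a f.g.\ reflexive $S$-module with localizations $V_\p$. It is projective over $S$ because $\dim S\leq2$, and hence projective over $D_S$. The form on it takes values in $\bigcap_\p K_\p=K$. Its adjoint map is bijective in codimension one, and therefore bijective.
\end{proof}

Call a smooth $F$-algebra $S$ \emph{good} if it is a unique factorization domain containing $C$, and $W_\nr(S,eN_S,\pm\theta)=0$ for both signs. Here $(N,\theta)$ is a fixed $Q$-duality. In the next two proofs we fix the sign and write $K=eN_C$.

\begin{lem}\label{LM:T-good}
The ring $T$ is good.
\end{lem}

\begin{proof}
The scheme $\Spec T$ is a $\mathbb{G}_m$-torsor over the regular scheme $\Spec C$, so $\Pic(C)\to\Pic(T)$ is surjective. This map kills $I$. By Lemma~\ref{LM:pic}, $\Pic(T)=0$, so the regular domain $T$ is a unique factorization domain.

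Let $\xi\in W_\nr(T,K_T)$, and let $O$ be the localization of $C$ at a prime of height at most one. Then $T\otimes_CO=O[s^{\pm1}]$, where $s$ generates $I_O$. By Lemma~\ref{LM:purity}, $\xi$ comes from $W(O[s^{\pm1}],K)$. By Theorem~\ref{TH:karoubi}(ii), $\xi$ is the sum of the images of classes
\[
\xi_0\in W(O,K)\qquad\text{and}\qquad\xi_1\in W(O,I\otimes K).
\]
For $O=\Frac C$, these classes are unique, by Theorem~\ref{TH:karoubi}(ii) and Lemma~\ref{LM:dedekind}. Letting $O$ vary, we see that the classes over $\Frac C$ lie in $W_\nr(C,K)$ and $W_\nr(C,I\otimes K)$. Both groups vanish by Lemma~\ref{LM:purity} and Corollary~\ref{CR:all-dualities}.
\end{proof}

We next adjoin solutions of B\'ezout equations. This is a standard way to enlarge a unique factorization domain to a principal ideal domain; compare \cite{Co}.

\begin{lem}\label{LM:bezout}
Let $S$ be good, and let $p,q\in S$ be nonzero and coprime. Then
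\[
S_1=S[x,y]/(px+qy-1)
\]
is good, and $\Frac S_1$ is purely transcendental over $\Frac S$. Prime elements of $S$ remain prime in $S_1$, and coprime elements remain coprime.
\end{lem}

\begin{proof}
The scheme $\Spec S_1$ is a Zariski locally trivial $\mathbb A^1$-bundle over the open set $U=\Spec S\setminus V(p,q)$. This open set contains all primes of height at most one. So $S_1$ is a smooth domain with $\Pic(S_1)=\Pic(U)=0$. Distinct prime divisors of $\Spec S$ pull back to distinct prime divisors. This proves everything except the vanishing of $W_\nr$.

Let $\xi\in W_\nr(S_1,K)$, and let $O$ be the localization of $S$ at a prime of height at most one. Then $S_1\otimes_SO\cong O[t]$. By Lemma~\ref{LM:purity} and Theorem~\ref{TH:karoubi}(i), $\xi$ comes from $W(O,K)$. Since $W(\Frac S,K)\to W(\Frac S_1,K)$ is injective, $\xi$ comes from $W_\nr(S,K)=0$.
\end{proof}

\begin{thm}\label{TH:pid}
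There is a principal ideal domain $S\supseteq F$ such that:
\begin{enumerate}
\item[(i)] $D_S$ has no zero divisors, and $[D_S]$ carries an involution of type $\sigma$;
\item[(ii)] every involution of type $\sigma$ on every algebra in $[D_S]$ is hyperbolic.
\end{enumerate}
In particular, by Example~\ref{EX:degrees}, such algebras exist in every degree $2^r\geq4$ for the first kind, and in every degree $2^r\geq2$ for the second kind. The ring $S$ can be chosen to contain any given field of characteristic not $2$.
\end{thm}

\begin{proof}
Put $S^{(0)}=T$. Obtain $S^{(i+1)}$ from $S^{(i)}$ by adjoining variables $x_{p,q},y_{p,q}$ subject to $px_{p,q}+qy_{p,q}=1$, for every pair of nonzero coprime elements $p,q\in S^{(i)}$. Let $S$ be the direct limit of the rings $S^{(i)}$.

We claim that each $S^{(i)}$ is a directed union of good rings, called \emph{stages}, where every inclusion of stages is a finite composite of extensions as in Lemma~\ref{LM:bezout}. This holds for $i=0$ by Lemma~\ref{LM:T-good}.

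Suppose that it holds for $i$. Every nonzero nonunit of $S^{(i)}$ is a product of primes in some stage, and these primes remain prime in all later stages. So $S^{(i)}$ is a unique factorization domain. Furthermore, two elements of a stage are coprime there if and only if they are coprime in $S^{(i)}$. The stages of $S^{(i+1)}$ are obtained from stages of $S^{(i)}$ by adjoining the variables of finitely many pairs $p,q$ that lie in the stage. Applying Lemma~\ref{LM:bezout} to one pair at a time proves the claim for $i+1$.

In the same way, $S$ is a directed union of stages and a unique factorization domain. By construction, any two coprime elements of $S$ generate the unit ideal. So $S$ is a principal ideal domain.

The fraction field of each stage is purely transcendental over $\Frac C$. Hence (i) follows from Theorem~\ref{TH:main}(i).

For (ii), note that $\Pic(S)=0$. By Lemma~\ref{LM:dualities}, the involution is adjoint to a space $M$ with values in $(eN_S,\pm\theta)$. This space is defined over some stage. That stage is good, so the Witt class of $M$ vanishes over $\Frac S$. By Lemma~\ref{LM:dedekind}, $M$ is hyperbolic.
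\end{proof}

\section{When Non-Hyperbolic Involutions Exist}
\label{section:positive}

In this section, $C$ is any nonzero commutative ring, and $A$ is an Azumaya $C$-algebra with $A\Breq A^\op$. All involutions are of the first kind. We first show that inverting $2$ was unavoidable.

\begin{prp}\label{PR:two}
If $2\notin C^\times$, then some $B\in[A]$ has a non-hyperbolic involution.
\end{prp}

\begin{proof}
Let $K$ be a $(C,A\otimes A)$-progenerator on which $C$ acts centrally, and let $\theta$ be right multiplication by the standard Goldman element. The formation of
\[
\ker(1-\theta)/(1+\theta)K
\]
commutes with flat extension of scalars. Let $\tilde C$ be the strict henselization of $C$ at a maximal ideal containing $2$. Over $\tilde C$, the algebra $A$ is a matrix algebra, say of degree $n$. The module $K$ becomes $\tilde C^n\otimes\tilde C^n$, with $\theta$ the switch map. The quotient above becomes $(\tilde C/2\tilde C)^n\neq0$. So there is $k\in K$ with $k^\theta=k$ and $k\notin(1+\theta)K$.

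Define a form on $A\oplus A^{[1]}$ by
\[
b(x\oplus\phi,\,y\oplus\psi)=k\odot_0x\odot_1y+\psi x+(\phi y)^\theta .
\]
It is regular and $\theta$-symmetric, so it induces an involution $\tau$ on $B=\End_A(A\oplus A^{[1]})$. Suppose that $\varepsilon+\varepsilon^\tau=1$ for some $\varepsilon\in B$. For $m=1\oplus0$, we get
\[
k=b(m,m)=b(\varepsilon m,m)+b(m,\varepsilon m)\in(1+\theta)K,
\]
a contradiction.
\end{proof}

\begin{remark}\label{RM:positive}
A non-hyperbolic involution also exists in the following cases.

(i) If $A$ is split, for example if $\deg A$ is odd, take $B=C$.

(ii) If $\deg A=2$ and $A$ is not split, take the standard involution of $A$. An idempotent $\varepsilon$ with $\varepsilon+\varepsilon^\tau=1$ would have reduced trace $1$, and would split $A$.

(iii) If $C$ is connected and semilocal, then $[A]$ contains an algebra without nontrivial idempotents \cite{DM}. This algebra has an involution by \cite[\S4]{Sa}.

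By (i) and (ii), the degrees $2^r\geq 4$ in Theorem~\ref{TH:pid} are all the powers of $2$ that can occur for the first kind. By (iii), no noetherian example has Krull dimension $0$.
\end{remark}

\section{Questions}
\label{section:questions}

Our results leave three natural problems open. All concern involutions of the first kind.

Replacing $A$ with a matrix algebra over $A$, the Main Theorem gives counterexamples in every degree divisible by $4$. Remark~\ref{RM:positive} handles degree $2$ and odd degrees.

\begin{que}
Let $A$ have exponent $2$ and degree $n\equiv2\pmod4$, with $n\geq6$. Must $[A]$ carry a non-hyperbolic involution?
\end{que}

The principal ideal domains of Theorem~\ref{TH:pid} are not finitely generated over $F$.

\begin{que}
Can a Brauer class of order $2$ on a smooth affine curve over a field admit only hyperbolic involutions?
\end{que}

\begin{que}
What is the least dimension of a smooth affine complex variety carrying such a class? By Example~\ref{EX:complex} and Corollary~\ref{CR:threefold}, it lies between $3$ and $6$.
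\end{que}

\begin{thebibliography}{99}

\bibitem{Al} A.~A. Albert, \emph{Structure of Algebras}, Amer. Math. Soc. Colloq. Publ. 24, 1961.

\bibitem{AFW} A.~Auel, U.~A. First and B.~Williams, Azumaya algebras without involution, \emph{J. Eur. Math. Soc.} 21 (2019), 897--921.

\bibitem{AG} M.~Auslander and O.~Goldman, The Brauer group of a commutative ring, \emph{Trans. Amer. Math. Soc.} 97 (1960), 367--409.

\bibitem{CF} B.~Calm\`es and J.~Fasel, Trivial Witt groups of flag varieties, \emph{J. Pure Appl. Algebra} 216 (2012), 404--406.

\bibitem{Co} P.~M. Cohn, Bezout rings and their subrings, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 251--264.

\bibitem{dJ} A.~J. de Jong, The period-index problem for the Brauer group of an algebraic surface, \emph{Duke Math. J.} 123 (2004), 71--94.

\bibitem{DM} F.~R. DeMeyer, Projective modules over central separable algebras, \emph{Canad. J. Math.} 21 (1969), 39--43.

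\bibitem{Fi} U.~A. First, Rings that are Morita equivalent to their opposites, \emph{J. Algebra} 430 (2015), 26--61; arXiv:1305.5139.

\bibitem{FW} U.~A. First and B.~Williams, Involutions of Azumaya algebras, \emph{Doc. Math.} 25 (2020), 527--633.

\bibitem{Kn} M.-A. Knus, \emph{Quadratic and Hermitian Forms over Rings}, Grundlehren Math. Wiss. 294, Springer, 1991.

\bibitem{KPS} M.-A. Knus, R.~Parimala and V.~Srinivas, Azumaya algebras with involutions, \emph{J. Algebra} 130 (1990), 65--82.

\bibitem{OP} M.~Ojanguren and I.~Panin, The Witt group of Laurent polynomials, \emph{Enseign. Math.} 46 (2000), 361--383.

\bibitem{Sa} D.~J. Saltman, Azumaya algebras with involution, \emph{J. Algebra} 52 (1978), 526--539.

\bibitem{SV} A.~Schofield and M.~Van den Bergh, The index of a Brauer class on a Brauer--Severi variety, \emph{Trans. Amer. Math. Soc.} 333 (1992), 729--739.

\bibitem{Wa} C.~Walter, Grothendieck--Witt groups of projective bundles, preprint, 2003.

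\end{thebibliography}

\end{document}
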